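\documentclass[12pt,twoside]{amsart}

\usepackage{times,a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\hat{n}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title[The increment of the argument: a short proof]{The increment of the argument for the Gaussian entire function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buckley and Sodin proved that the increment of the argument of the Gaussian entire function along a dilated chain of curves is asymptotically normal, with variance governed by the signed length of the chain. We give a short elementary proof of their theorem. The variance comes from the Laplace transform of a Gaussian quadratic form, and normality from one integration by parts. We need neither Wiener chaos nor the method of moments.
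\end{abstract}
\maketitle

The Gaussian entire function is the random series
\begin{equation}\label{eq: GEF}
  f(z)=\sum_{n=0}^\infty \zeta_n \frac{z^n}{\sqrt{n!}},
\end{equation}
whose coefficients $\zeta_n$ are independent standard complex Gaussians. Its covariance is $\E[f(z)\overline{f(w)}]=e^{z\bar w}$, and the law of its zero set is preserved by the isometries of the plane. Buckley and Sodin \cite{BS} determined the fluctuations of the increment of $\arg f$ along large curves. For a closed curve this amounts to counting the enclosed zeroes. The purpose of this note is to prove their theorem from first principles. Its statement requires three definitions from \cite{BS}.

\begin{defn}
  A \emph{curve} is a simple, oriented, regular $\mathcal C^1$ curve in $\C$, closed or not, parameterised by a compact interval. An \emph{$\R$-chain} is a finite formal combination $\Gamma=\sum_j a_j\Gamma_j$ of curves with real coefficients.
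\end{defn}

\begin{defn}
  For $R>0$ and a curve $\Gamma$, let $\Delta_R(\Gamma)$ be the increment of $\arg f(Rz)$ along $\Gamma$. Extend $\Delta_R$ to $\R$-chains by linearity.
\end{defn}

With probability one $f$ has no zero on a given curve (we check this in Section~\ref{sec: var}), so $\Delta_R(\Gamma)$ is well defined.

\begin{defn}
  Let $\n_j$ be the unit normal to the curve $\Gamma_j$, taken to be $-i$ times the unit tangent. The \emph{signed length} is
  \begin{equation*}
    \cL(\Gamma_j,\Gamma_k)=\int_{\Gamma_j\cap\Gamma_k}\langle\n_j,\n_k\rangle\,d\cH^1,
  \end{equation*}
  extended bilinearly to $\R$-chains. Here $\langle a,b\rangle=\re(a\bar b)$, and $\cH^1$ is length (Hausdorff) measure.
\end{defn}

A chain is \emph{non-zero} if $\sum_j a_j\ind_{\Gamma_j}\n_j\neq0$ in $L^2(\cH^1)$, which is the same as $\cL(\Gamma,\Gamma)>0$. Nothing is assumed about the way in which the curves $\Gamma_j$ meet one another.

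\begin{thm}[Buckley--Sodin]\label{thm: main}
  Let $f$ be given by \eqref{eq: GEF}. For every non-zero $\R$-chain $\Gamma$,
  \begin{equation}\label{eq: var}
    \var\Delta_R(\Gamma)=\Big(\frac{\sqrt\pi}2\,\zeta\Big(\frac32\Big)+o(1)\Big)\cL(\Gamma,\Gamma)\,R,\qquad R\to\infty,
  \end{equation}
  where $\zeta$ is Riemann's zeta function, and
  \begin{equation*}
    \frac{\Delta_R(\Gamma)-\E[\Delta_R(\Gamma)]}{\sqrt{\var\Delta_R(\Gamma)}}\longrightarrow\mathcal N_\R(0,1)\quad\text{in distribution.}
  \end{equation*}
\end{thm}

For the boundary of a domain, \eqref{eq: var} goes back to Forrester and Honner \cite{FH}. The proof in \cite{BS} follows the method of Sodin and Tsirelson \cite{ST}: the logarithm is expanded in Wiener chaos, and all moments of the truncated expansion are evaluated by diagrams. Guo \cite{Guo} recently used the same method for zero counts on K\"ahler manifolds. Sodin, Wennman and Yakir \cite{SWY} extended the variance asymptotic to a large class of point processes and rectifiable curves. Two other routes to normality have been suggested, without details: the Fourth Moment Theorem in \cite{BS}, and the clustering of $k$-point functions in \cite{SWY}. The first was used for the winding of stationary processes by Aza\"is, Dalmao and Le\'on \cite{ADL}. The second rests on the work of Nazarov and Sodin \cite{NS}, which covers the number of zeroes in a domain.

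Our proof starts from the fact that the centred increment is the integral of $\re(\eta/\xi)$ along the curves, where at each point $\xi$ and $\eta$ are \emph{independent} standard complex Gaussians. We replace this integrand by
\begin{equation*}
  \re\Big(\frac\eta\xi\Big)\big(1-e^{-\lambda|\xi|^2}\big)=\re(\eta\bar\xi)\int_0^\lambda e^{-s|\xi|^2}\,ds,
\end{equation*}
which has two useful features. First, it is built from Gaussian functions of $\xi$, so its covariance is read off from a $2\times2$ determinant. A single identity then gives both the variance and the error of approximation, and no singular kernel appears. Second, it is linear in $\eta$. Integrating by parts in $\eta$ reduces normality to the statement that one explicit double integral is close to its mean, and for this a continuity argument is enough.

The individual devices are not new. The series for the variance and the statement of Lemma~\ref{lem: J} appear in \cite[Section~2]{BS}; for the proof of that lemma compare the use of densities in \cite[Section~3.2]{SWY}. Our approximant is the Ornstein--Uhlenbeck smoothing of the increment, although we never use this; see \cite{HSW} for a recent application of such smoothing to real zeroes. Proving normality by Gaussian integration by parts is the idea behind the work of Chatterjee \cite{Cha} and of Nourdin and Peccati \cite{NP} on Stein's method. The version closest to ours is that of Nualart and Zhou \cite[Section~4]{NZ}, and the differential equation for the characteristic function is as in Tikhomirov \cite{Tik}. No result from these papers is used below.

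As for notation, $A\lesssim B$ means $A\leq CB$ with a constant that may depend on $\Gamma$ and on the parameter $\lambda$, but not on $R$. All Gaussian vectors are centred, and complex Gaussian vectors are circularly symmetric.

\section{Preliminary lemmas}

\subsection{Two Gaussian lemmas}

\begin{lemma}\label{lem: Laplace}
  Let $\xi_1,\xi_2$ be jointly complex Gaussian, with $\E|\xi_1|^2=\E|\xi_2|^2=1$ and $\E[\xi_1\overline{\xi_2}]=\theta$. Then, for $s,t\geq0$,
  \begin{equation*}
    \E\big[e^{-s|\xi_1|^2-t|\xi_2|^2}\big]=\frac1{(1+s)(1+t)-st|\theta|^2}.
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $M$ be the covariance matrix of $(\sqrt s\,\xi_1,\sqrt t\,\xi_2)$, with eigenvalues $m_1,m_2$. After a unitary change of coordinates, the expectation becomes
  \begin{equation*}
    \E\big[e^{-m_1|\zeta_1|^2-m_2|\zeta_2|^2}\big]=\frac1{(1+m_1)(1+m_2)}=\frac1{\det(I+M)}.\qedhere
  \end{equation*}
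\end{proof}

\begin{lemma}\label{lem: decor}
  Let $A\colon\R^d\to\R$ be continuous and of polynomial growth, and let $\eps>0$. There is a constant $C_\eps=C(\eps,A)$ such that
  \begin{equation*}
    |\cov(A(U),A(V))|\leq\eps+C_\eps\max_{p,q}|\E[U_pV_q]|
  \end{equation*}
  for every Gaussian vector $(U,V)$ in $\R^d\times\R^d$, degenerate or not, whose coordinates have variance at most $1$.
\end{lemma}
\begin{proof}
  The covariance matrices $\Sigma$ of such vectors form a compact set. Write $(U,V)$ as $\Sigma^{1/2}$ times a standard Gaussian vector. Dominated convergence shows that $\Phi(\Sigma)=\cov(A(U),A(V))$ is continuous, and so uniformly continuous, on this set. If we replace the entries $\E[U_pV_q]$ by zeroes we stay in the set, and $\Phi$ vanishes because $U$ and $V$ become independent. Hence there is $\delta>0$ such that $|\Phi(\Sigma)|\leq\eps$ whenever $\max_{p,q}|\E[U_pV_q]|\leq\delta$. Take $C_\eps=\delta^{-1}\max|\Phi|$.
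\end{proof}

\subsection{Integration over the chain}
Fix $\Gamma=\sum_j a_j\Gamma_j$. Cutting the curves into finitely many arcs affects neither $\Delta_R(\Gamma)$ nor $\cL(\Gamma,\Gamma)$. We may thus assume that each $\Gamma_j$ has a unit speed parameterisation $\gamma_j\colon[0,\ell_j]\to\C$ whose derivative varies by at most $\frac12$, so that
\begin{equation}\label{eq: chord}
  |\gamma_j(s)-\gamma_j(t)|\geq\tfrac12|s-t|.
\end{equation}
We abbreviate
\begin{equation*}
  \int\cdots\,d\nu(z)=\sum_j a_j\int_{R\Gamma_j}\cdots\,|dz|,
\end{equation*}
and in the $j$th term $\n(z)$ stands for the unit normal to $R\Gamma_j$ at $z$. Formally, $\nu$ is a signed measure on the \emph{disjoint} union of the dilated curves $R\Gamma_j$. Its total variation $|\nu|$ satisfies
\begin{equation}\label{eq: mass}
  \int d|\nu|\lesssim R\qquad\text{and}\qquad\sup_{z\in\C}\int e^{-|z-w|}\,d|\nu|(w)\lesssim1.
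\end{equation}
To see the second bound, note that by \eqref{eq: chord} the part of $R\Gamma_j$ in a disc of radius $r$ has length at most $4r$. Therefore $\int_{R\Gamma_j}e^{-|z-w|}\,|dw|\leq\int_0^\infty4re^{-r}\,dr=4$.

\subsection{The normalised function and its derivative}
Define
\begin{equation*}
  \xi(z)=f(z)e^{-|z|^2/2}\qquad\text{and}\qquad\eta(z)=\n(z)\big(f'(z)-\bar zf(z)\big)e^{-|z|^2/2},
\end{equation*}
the first on the whole plane and the second on the dilated curves. Then
\begin{equation}\label{eq: normal der}
  \frac\eta\xi=\n\Big(\frac{f'}f-\bar z\Big)\qquad\text{and}\qquad\frac{\partial}{\partial\n}|\xi|^2=2\re(\eta\bar\xi).
\end{equation}
Differentiating the covariance $e^{z\bar w}$ gives, with $r=|z-w|$,
\begin{gather*}
  \big|\E[\xi(z)\overline{\xi(w)}]\big|=e^{-r^2/2},\qquad \big|\E[\eta(z)\overline{\xi(w)}]\big|=re^{-r^2/2},\\
  \big|\E[\eta(z)\overline{\eta(w)}]\big|=|1-r^2|e^{-r^2/2}.
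\end{gather*}
In particular $\xi(z)$ and $\eta(z)$ are independent standard complex Gaussians. In terms of the real vector $Z=(\re\xi,\im\xi,\re\eta,\im\eta)$ and its covariances $c_{pq}(z,w)=\E[Z_p(z)Z_q(w)]$, we have
\begin{equation}\label{eq: c}
  c_{pq}(z,z)=\tfrac12\delta_{pq}\qquad\text{and}\qquad|c_{pq}(z,w)|\lesssim e^{-|z-w|}.
\end{equation}

\section{The mean and variance}\label{sec: var}
By independence $\E|\eta/\xi|=\E|\eta|\,\E|\xi|^{-1}$ is a finite constant, and $\E[\eta/\xi]=0$. So, almost surely, $\eta/\xi$ is integrable along each $R\Gamma_j$. This excludes zeroes of $f$ on these curves, since by \eqref{eq: normal der} a zero would produce a non-integrable pole. As $dz=i\n\,|dz|$, we obtain
\begin{equation*}
  \Delta_R(\Gamma)=\im\int_{R\Gamma}\frac{f'(z)}{f(z)}\,dz=R^2\im\int_\Gamma\bar z\,dz+X,\qquad X=\int\re\Big(\frac\eta\xi\Big)\,d\nu.
\end{equation*}
By Fubini $\E[X]=0$. Thus $X=\Delta_R(\Gamma)-\E[\Delta_R(\Gamma)]$.

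\subsection{The variance}
For $0\leq\lambda<\infty$ define the approximant
\begin{equation*}
  X_\lambda=\int\re\Big(\frac\eta\xi\Big)\big(1-e^{-\lambda|\xi|^2}\big)\,d\nu.
\end{equation*}
Then $X_0=0$, and $X_\lambda\to X$ almost surely as $\lambda\to\infty$. Accordingly we write $X_\infty=X$. We also put $\rho_\lambda=\lambda/(1+\lambda)$ and $\rho_\infty=1$. All the variances we need are expressed through
\begin{equation*}
  J(R)=\iint\frac{\partial^2}{\partial\n(z)\,\partial\n(w)}e^{-|z-w|^2}\,d\nu(w)\,d\nu(z).
\end{equation*}

\begin{lemma}\label{lem: J}
  We have $|J(R)|\lesssim R$ for all $R>0$, and $J(R)/R\to2\sqrt\pi\,\cL(\Gamma,\Gamma)$ as $R\to\infty$.
\end{lemma}

\begin{lemma}\label{lem: exact}
  For $0\leq\lambda<\mu\leq\infty$,
  \begin{equation}\label{eq: exact}
    \E\big[(X_\mu-X_\lambda)^2\big]=\frac14\sum_{\alpha=1}^\infty\frac{(\rho_\mu^\alpha-\rho_\lambda^\alpha)^2}{\alpha^2}\,J(\sqrt\alpha R).
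  \end{equation}
\end{lemma}

Let us first draw the conclusion. By Lemma~\ref{lem: J} the terms in \eqref{eq: exact} are $O(R\alpha^{-3/2})$, and dominated convergence gives
\begin{equation}\label{eq: limit}
  \lim_{R\to\infty}\frac1R\,\E\big[(X_\mu-X_\lambda)^2\big]=v(\lambda,\mu),\qquad
  v(\lambda,\mu)=\frac{\sqrt\pi}2\,\cL(\Gamma,\Gamma)\sum_{\alpha=1}^\infty\frac{(\rho_\mu^\alpha-\rho_\lambda^\alpha)^2}{\alpha^{3/2}}.
\end{equation}
The case $\lambda=0$, $\mu=\infty$ is \eqref{eq: var}.

\subsubsection{Proof of Lemma~\ref{lem: J}}
The integrand in $J(R)$ equals $\kappa(w-z,\n(z),\n(w))$, where
\begin{equation*}
  \kappa(u,a,b)=\big(2\langle a,b\rangle-4\langle a,u\rangle\langle b,u\rangle\big)e^{-|u|^2}.
\end{equation*}
Rescaling the outer integral, we have
\begin{equation*}
  \frac{J(R)}R=\sum_{j,k}a_ja_k\int_{\Gamma_j}I_{jk}(z)\,|dz|,\qquad I_{jk}(z)=\int_{R\Gamma_k}\kappa\big(w-Rz,\n_j(z),\n_k(w/R)\big)\,|dw|.
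\end{equation*}
For unit vectors $a$ and $b$ we have $|\kappa(u,a,b)|\lesssim e^{-|u|}$. Hence $|I_{jk}|\lesssim1$ by \eqref{eq: mass}, which proves the first claim.

Now fix $z\in\Gamma_j$ and let $R\to\infty$. If $z\notin\Gamma_k$ then $|I_{jk}(z)|\lesssim Re^{-R\dist(z,\Gamma_k)}\to0$. If $z=\gamma_k(s)$ with $0<s<\ell_k$, substitute $w=R\gamma_k(s+t/R)$, where $-Rs\leq t\leq R(\ell_k-s)$. For each fixed $t$ we have $\n_k(w/R)\to\n_k(z)$, while $w-Rz\to t\gamma_k'(s)$, a vector orthogonal to $\n_k(z)$. By \eqref{eq: chord} the integrand is $O(e^{-|t|/2})$. Therefore
\begin{equation*}
  I_{jk}(z)\to2\langle\n_j(z),\n_k(z)\rangle\int_\R e^{-t^2}\,dt=2\sqrt\pi\,\langle\n_j(z),\n_k(z)\rangle.
\end{equation*}
This accounts for every $z$ except the two endpoints of $\Gamma_k$, and bounded convergence gives $\int_{\Gamma_j}I_{jk}\,|dz|\to2\sqrt\pi\,\cL(\Gamma_j,\Gamma_k)$.\qed

\subsubsection{Proof of Lemma~\ref{lem: exact}}
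Suppose first that $\mu<\infty$. By \eqref{eq: normal der},
\begin{equation*}
  X_\mu-X_\lambda=\int_\lambda^\mu Y_s\,ds,\qquad Y_s=\int\re(\eta\bar\xi)e^{-s|\xi|^2}\,d\nu=-\frac1{2s}\int\frac\partial{\partial\n}e^{-s|\xi|^2}\,d\nu.
\end{equation*}
For $s,t>0$ and all $z,w\in\C$, Lemma~\ref{lem: Laplace} and the geometric series give
\begin{equation*}
  \frac1{st}\,\E\big[e^{-s|\xi(z)|^2}e^{-t|\xi(w)|^2}\big]=\sum_{\alpha=0}^\infty b_\alpha(s)b_\alpha(t)e^{-\alpha|z-w|^2},\qquad b_\alpha(s)=\frac{s^{\alpha-1}}{(1+s)^{\alpha+1}}.
\end{equation*}
We apply $\partial^2/\partial\n(z)\partial\n(w)$ and integrate against $d\nu(w)\,d\nu(z)$. On the right this may be done term by term, because the coefficients decay geometrically. On the left it may be done under the expectation, because $\max_{|z|\leq r}|f|\leq\sum_n|\zeta_n|r^n/\sqrt{n!}$ has finite moments of all orders, and likewise for $f'$. The term $\alpha=0$ disappears. In the other terms we dilate $z$ and $w$ by $\sqrt\alpha$, and obtain
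\begin{equation*}
  \E[Y_sY_t]=\frac14\sum_{\alpha=1}^\infty b_\alpha(s)b_\alpha(t)\,J(\sqrt\alpha R).
\end{equation*}
Since $\int_\lambda^\mu b_\alpha(s)\,ds=(\rho_\mu^\alpha-\rho_\lambda^\alpha)/\alpha$, integrating in $s$ and $t$ yields \eqref{eq: exact}. Fubini applies here because $|Y_s|\leq\int|\eta\xi|\,d|\nu|\in L^2(\Pro)$, $b_\alpha\geq0$ and $|J(\sqrt\alpha R)|\lesssim\sqrt\alpha R$.

For fixed $R$, the right-hand side of \eqref{eq: exact} tends to $0$ as $\lambda,\mu\to\infty$, by dominated convergence. So $X_\mu$ converges in $L^2(\Pro)$, necessarily to its almost sure limit $X$. Letting $\mu\to\infty$ in \eqref{eq: exact} settles the remaining case.\qed

\section{Asymptotic normality}
We will show that, for fixed $0<\lambda<\infty$ and $t\in\R$,
\begin{equation}\label{eq: CLT lambda}
  \lim_{R\to\infty}\E\big[e^{itX_\lambda/\sqrt R}\big]=e^{-v(0,\lambda)t^2/2}.
\end{equation}
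This is enough to prove Theorem~\ref{thm: main}. Indeed, since $|e^{ix}-e^{iy}|\leq|x-y|$, it follows from \eqref{eq: limit} and \eqref{eq: CLT lambda} that
\begin{equation*}
  \limsup_{R\to\infty}\Big|\E\big[e^{itX/\sqrt R}\big]-e^{-v(0,\lambda)t^2/2}\Big|\leq|t|\sqrt{v(\lambda,\infty)}.
\end{equation*}
As $\lambda\to\infty$ we have $v(\lambda,\infty)\to0$ and $v(0,\lambda)\to v(0,\infty)$. Hence $X/\sqrt R$ converges in distribution to a Gaussian of variance $v(0,\infty)=\lim R^{-1}\var X$, which is positive for a non-zero chain.

\subsection{Integration by parts}
Fix $\lambda$, and write $X_\lambda=\int H(Z(z))\,d\nu(z)$, where
\begin{equation*}
  H(x)=(x_1x_3+x_2x_4)\int_0^\lambda e^{-s(x_1^2+x_2^2)}\,ds,\qquad x\in\R^4.
\end{equation*}
The function $H$ and its partial derivatives $H_p=\partial H/\partial x_p$ are smooth and of polynomial growth. Linearity in $\eta$ means that
\begin{equation}\label{eq: linear}
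  H=x_3H_3+x_4H_4,\qquad\text{where $H_3$ and $H_4$ depend only on $x_1$ and $x_2$.}
\end{equation}
Define
\begin{equation*}
  T=\sum_{p=3}^4\sum_{q=1}^4T_{pq},\qquad T_{pq}=\iint c_{pq}(z,w)\,H_p(Z(z))\,H_q(Z(w))\,d\nu(w)\,d\nu(z).
\end{equation*}
The integrands defining $X_\lambda$ and $T$ have uniformly bounded moments of every order, which justifies the uses of Fubini's theorem below.

\begin{lemma}\label{lem: parts}
  If $\phi\colon\R\to\C$ has a bounded continuous derivative, then
  \begin{equation*}
    \E[X_\lambda\phi(X_\lambda)]=\E[T\phi'(X_\lambda)].
  \end{equation*}
\end{lemma}
\begin{proof}
  Fix $z$ and $p\in\{3,4\}$. The real Gaussian $N=Z_p(z)$ has variance $\frac12$, so the process
  \begin{equation*}
    Z_q^\perp(w)=Z_q(w)-2c_{pq}(z,w)N,\qquad 1\leq q\leq 4,
  \end{equation*}
  is uncorrelated with $N$, and hence independent of it. Condition on $Z^\perp$, which is continuous in $w$. By \eqref{eq: c} this fixes $Z_1(z)$ and $Z_2(z)$, and so by \eqref{eq: linear} it fixes $H_p(Z(z))$. Meanwhile $X_\lambda$ becomes a smooth function of $N$, whose derivative
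  \begin{equation*}
    \frac{dX_\lambda}{dN}=2\sum_{q=1}^4\int c_{pq}(z,w)H_q(Z(w))\,d\nu(w)
  \end{equation*}
  has polynomial growth. The one-dimensional formula $\E[N\psi(N)]=\frac12\E[\psi'(N)]$ now gives
  \begin{equation*}
    \E\big[Z_p(z)H_p(Z(z))\,\phi(X_\lambda)\big]=\E\Big[\phi'(X_\lambda)\,H_p(Z(z))\sum_{q=1}^4\int c_{pq}(z,w)H_q(Z(w))\,d\nu(w)\Big].
  \end{equation*}
  Sum over $p\in\{3,4\}$, use \eqref{eq: linear}, and integrate against $d\nu(z)$.
\end{proof}

\subsection{A law of large numbers}

\begin{lemma}\label{lem: LLN}
  As $R\to\infty$, $T/R\to v(0,\lambda)$ in $L^2(\Pro)$.
\end{lemma}
\begin{proof}
  Lemma~\ref{lem: parts} with $\phi(x)=x$ gives $\E[T]=\E[X_\lambda^2]$, so $\E[T]/R\to v(0,\lambda)$ by \eqref{eq: limit}. It remains to show that $\var T_{pq}=o(R^2)$.

  Let $\eps>0$. We apply Lemma~\ref{lem: decor} to the function $A(x,y)=H_p(x)H_q(y)$ on $\R^8$ and to the vectors $U=(Z(z),Z(w))$ and $V=(Z(z'),Z(w'))$. By \eqref{eq: c},
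  \begin{equation*}
    |\cov(A(U),A(V))|\lesssim\eps+C_\eps\big(e^{-|z-z'|}+e^{-|z-w'|}+e^{-|w-z'|}+e^{-|w-w'|}\big).
  \end{equation*}
  The variance of $T_{pq}$ is the integral of $c_{pq}(z,w)c_{pq}(z',w')\cov(A(U),A(V))$ with respect to $\nu$ in all four variables. We use \eqref{eq: c} again, after which the four exponentials above contribute equally by symmetry. Thus
  \begin{equation*}
    \var T_{pq}\lesssim\iiiint e^{-|z-w|}e^{-|z'-w'|}\big(\eps+C_\eps e^{-|z-z'|}\big)\,d|\nu|^{\otimes4}\lesssim\eps R^2+C_\eps R,
  \end{equation*}
  where we have integrated in the order $w,w',z',z$ using \eqref{eq: mass}. The implied constants do not depend on $\eps$, and the lemma follows.
\end{proof}

\subsection{CLT for the approximant}
Let $\chi_R(t)=\E[e^{itX_\lambda/\sqrt R}]$ and $v=v(0,\lambda)$. Lemma~\ref{lem: parts} with $\phi(x)=e^{itx/\sqrt R}$ shows that
\begin{equation*}
  \chi_R'(t)=\frac i{\sqrt R}\,\E\big[X_\lambda e^{itX_\lambda/\sqrt R}\big]=-t\,\E\Big[\frac TR\,e^{itX_\lambda/\sqrt R}\Big].
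\end{equation*}
Consequently
\begin{equation*}
  \Big|\frac d{dt}\big(e^{vt^2/2}\chi_R(t)\big)\Big|\leq|t|\,e^{vt^2/2}\,\E\Big|\frac TR-v\Big|.
\end{equation*}
By Lemma~\ref{lem: LLN} the right-hand side tends to $0$, uniformly for $t$ in bounded intervals. Since $\chi_R(0)=1$, we get $e^{vt^2/2}\chi_R(t)\to1$. This is \eqref{eq: CLT lambda}, and Theorem~\ref{thm: main} is proved.\qed

\end{document}
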